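\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathrm C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the hyperbolization of cusps with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fillastre, Izmestiev and Veronelli showed that any torus of curvature at least
$-1$ in the sense of Alexandrov is the convex boundary of a hyperbolic cusp.
We give a short proof that relies on no earlier realization or rigidity theorem.

For a smooth metric we solve one scalar equation up to an unknown constant,
which the Gauss--Bonnet formula then determines. The gradient bound for this
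equation depends only on the diameter, and this allows us to pass to general
metrics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

Throughout, $T$ is the $2$-torus. By a \emph{hyperbolic cusp with convex
boundary} we mean a hyperbolic manifold homeomorphic to $T\times[0,+\infty)$
which is complete, has finite volume and has geodesically convex boundary. The
length metric induced on such a boundary is CBB($-1$), that is, its curvature
is at least $-1$ in the sense of Alexandrov. Our aim is a simple proof of the
converse.

\begin{thm}[\cite{FIV}]\label{thm:main}
Every CBB($-1$) metric $m$ on $T$ is isometric to the induced metric on the
boundary of some hyperbolic cusp with convex boundary.
\end{thm}

In \cite{FIV} the smooth version below is a consequence of
Theorem~\ref{thm:main}. We reverse the order and prove it first.

\begin{thm}[\cite{FIV}]\label{thm:smooth}
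Every smooth Riemannian metric $g$ on $T$ with curvature $K>-1$ is induced on
the boundary of some hyperbolic cusp with smooth strictly convex boundary.
\end{thm}

The idea is as follows. For any smooth function $u$ with $|du|_g<1$, the graph
of $u$ in
\[
\big(T\times\R,\ dt^2+e^{2t}h\big),\qquad h=e^{-2u}(g-du^2),
\]
has induced metric $g$. The ambient metric is hyperbolic as soon as $h$ is
flat. On a torus, $h$ is flat as soon as its curvature has the same sign at all
points. So it is enough to solve the equation ``$h$ is flat'' up to a constant
factor, and this weaker problem yields to the maximum principle.

Section~\ref{sec:back} lists the results that we quote and proves two lemmas
about graphs. Theorem~\ref{thm:smooth} is proved in Section~\ref{sec:smooth},
and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\subsection{Earlier realization theorems}

Nothing in this subsection is used in the proofs. The model for
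Theorem~\ref{thm:main} is the case of genus zero.

\begin{thm}[\cite{Al}]
A sphere with a CBB($-1$) metric bounds a compact convex subset of $\HH^3$,
possibly a degenerate one.
\end{thm}

Higher genus was treated by Slutskiy \cite{Sl}, who approximates by smooth
metrics and applies a theorem of Labourie \cite{La}. For the torus, the proof
in \cite{FIV} approximates by cone metrics and applies the next result.

\begin{thm}[\cite{FI}]\label{thm:FI}
A hyperbolic cone metric on $T$ with cone angles less than $2\pi$ is induced on
the boundary of a unique hyperbolic cusp with convex polyhedral boundary.
\end{thm}

Most of the work lies in Theorem~\ref{thm:FI}. Its proof describes the space of
convex polyhedral cusps with singular lines, shows that a discrete
Hilbert--Einstein functional is strictly concave on this space, and locates the
maximum. To reach Theorem~\ref{thm:smooth} in this way one also needs
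Pogorelov's regularity theorem for convex surfaces \cite{Po}.

Uniqueness of the cusp was left open in \cite{FIV}. It is now covered by a
theorem of Luo, Luo and Rao.

\begin{thm}[\cite{LLR}]
Consider two closed non-compact convex sets in $\HH^3$ with non-empty interior,
whose ideal boundaries have zero $1$-dimensional Hausdorff measure. Any
intrinsic isometry between their boundaries extends to an isometry of $\HH^3$.
\end{thm}

This opens a second route to Theorem~\ref{thm:main}: realize the universal
cover of $(T,m)$ as a convex surface \cite{Al,Zh}, and extend the deck
transformations by rigidity. That route rests on Alexandrov's existence theorem
and on Pogorelov's rigidity theorem for general convex surfaces.

In the present proof, all of these results are replaced by
Section~\ref{sec:smooth}, which uses only textbook elliptic theory. The passage
to the limit also becomes shorter. We work on a fixed torus with a varying flat
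metric, so there is no need to follow groups and lifts of shortest paths in the
universal cover. We do not reprove Theorem~\ref{thm:FI} or uniqueness.

\subsection{Origins of the smooth approach}

A variational proof of Theorem~\ref{thm:smooth} is asked for in
\cite[Section~1.3]{FIV}. Ours is not variational, but it shares the starting
point of that program: keep the boundary metric fixed and allow curvature
inside. Our warped products are smooth analogues of the cusps with particles of
\cite{FI}, where Gauss--Bonnet shows that the particle curvatures add up to
zero. For the sphere, such warped products were used by Izmestiev \cite{Iz} to
prove infinitesimal rigidity.

The equation ``$h$ is flat'' is a form of the classical Darboux equation. The
continuity method for isometric embeddings goes back to Weyl and Nirenberg
\cite{Ni}, who deform the metric, whereas here it stays fixed. Introducing an
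unknown constant is a standard device for Monge--Amp\`ere equations on closed
manifolds, see for instance \cite{TW}. Lemma~\ref{lem:C2} adapts the second
order estimate of Aubin and Yau \cite{Au,Ya}. The plan of taking a limit of
graphs over a horosphere, and the use of the nearest point projection in
Lemma~\ref{lem:dist}, come from \cite{FIV}.

\section{Background}\label{sec:back}

\subsection{CBB metrics on the torus}

A metric on $T$ is CBB($-1$) if it is a length metric, induces the topology of
$T$, and its small geodesic triangles are at least as thick as their comparison
triangles in $\HH^2$, see \cite{BBI}. We need a single fact about these metrics.

\begin{thm}[{\cite[Theorem~A.1]{Ri}, \cite[Lemmas~2.3 and 2.4]{IRV}}]
\label{thm:approx}
If $m$ is a CBB($-1$) metric on $T$, then $(T,m)$ is the Gromov--Hausdorff
limit of smooth Riemannian tori $(T,g_n)$ of curvature $\geq-1$, with diameters
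bounded above and areas bounded below by positive constants.
\end{thm}

This is the intrinsic approximation used in \cite{FIV}, where the triangles of
a fine triangulation are replaced by hyperbolic ones, followed by a rounding of
the cone points. Neither step changes the topology. After multiplying $g_n$ by
$1+1/n$, we may assume that its curvature is $>-1$.

\subsection{Horoconvex graphs}

For a Riemannian metric $h$ on $T$ and a Lipschitz function $u\colon T\to\R$,
set
\[
M_h=\big(T\times\R,\ dt^2+e^{2t}h\big),\qquad
\C(h,u)=\{(x,t)\in M_h : t\leq u(x)\}.
\]
Suppose that $h$ is flat, so that $(T,h)$ is the quotient of the Euclidean
plane by a lattice. Then $(x,t)\mapsto(x,e^{-t})$ identifies the universal
cover of $M_h$ with the upper half-space model of $\HH^3$. Hence $\C(h,u)$ is
hyperbolic and complete. It is homeomorphic to $T\times[0,+\infty)$, and its
volume $\frac12\int_Te^{2u}\,dA_h$ is finite.

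Borrowing a term from \cite{FIV}, we call the pair $(h,u)$ \emph{horoconvex} if
$h$ is flat and the preimage of $\C(h,u)$ in $\HH^3$ is convex. In this case
$\C(h,u)$ is a hyperbolic cusp with convex boundary.

Now let $g$ be a smooth metric on $T$ with curvature $K$. To a positive
function $f$ we attach a symmetric tensor and a function,
\begin{equation}\label{eq:BW}
B=fg-\nabla^2f,\qquad W=f^2-|\nabla f|^2 .
\end{equation}
Covariant derivatives, norms, traces and determinants refer to $g$.

\begin{lem}\label{lem:gauss}
Let $f>0$ be smooth with $W>0$. Put $u=\log f$ and $h=e^{-2u}(g-du^2)$. Then
$h$ is a Riemannian metric, and the graph of $u$ in $M_h$ has induced metric
$g$. Its second fundamental form, for the normal pointing out of $\C(h,u)$, is
$B/\sqrt W$. The curvature $K_h$ of $h$ satisfies
\begin{equation}\label{eq:gauss}
\frac{W}{f^4}\,K_h=1+K-\frac{\det B}{W}.
\end{equation}
\end{lem}

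\begin{proof}
The condition $W>0$ says that $|du|<1$, so $h$ is positive definite. The graph
carries the metric $du^2+e^{2u}h=g$.

Let $\overline\nabla$ be the connection of $M_h$ and $N$ the outward unit
normal. The gradient $Z=e^t\partial_t$ of the function $e^t$ satisfies
$\overline\nabla_XZ=e^tX$ for all $X$. Along the graph, $Z$ has norm $f$ and
tangential part $\nabla f$, so $Z=\nabla f+\sqrt W\,N$. Differentiate this
along a tangent vector $X$ and keep the tangential part:
\[
fX=\nabla_X\nabla f+\sqrt W\;\overline\nabla_XN .
\]
Thus the second fundamental form $\langle\overline\nabla_XN,Y\rangle$ equals
$B(X,Y)/\sqrt W$.

The curvature operator of the warped product $M_h$ has eigenvalue $-1$ on the
bivectors $\partial_t\wedge X$, and eigenvalue $-1+e^{-2t}K_h$ on the bivectors
tangent to $T$. So the tangent plane of the graph has sectional curvature
\[
-1+\langle N,\partial_t\rangle^2e^{-2u}K_h=-1+Wf^{-4}K_h ,
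\]
and \eqref{eq:gauss} is the Gauss equation.
\end{proof}

\subsection{Induced metric}

Let $d_{h,u}$ be the length metric of the graph of $u$ in $M_h$, viewed as a
metric on $T$. Explicitly, $d_{h,u}(x,y)$ is the infimum of
\begin{equation}\label{eq:length}
\int\Big(\big((u\circ\gamma)'\big)^2+e^{2u\circ\gamma}\,h(\gamma',\gamma')\Big)^{1/2}
\end{equation}
over Lipschitz curves $\gamma$ from $x$ to $y$. Since $u$ is Lipschitz,
$d_{h,u}$ is bi-Lipschitz equivalent to the distance of $h$. In particular
$(T,d_{h,u})$ is compact.

\begin{lem}\label{lem:dist}
Let $(h,u)$ and $(\hat h,\hat u)$ be horoconvex, with $|u-\hat u|\leq\eps$ and
$h\leq e^{2\eps}\hat h$. Then
\[
d_{h,u}\leq e^{2\eps}\,d_{\hat h,\hat u}+4\eps .
\]
\end{lem}

\begin{proof}
Let $\gamma$ join $x$ to $y$, and let $\ell$ be the length of
$(\gamma,\hat u\circ\gamma)$ in $M_{\hat h}$. By \eqref{eq:length}, the curve
$(\gamma,\hat u\circ\gamma+\eps)$ has length at most $e^{2\eps}\ell$ in $M_h$.
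We have $u\leq\hat u+\eps\leq u+2\eps$. Adding two vertical segments therefore
gives a curve in $\{t\geq u\}$ from $(x,u(x))$ to $(y,u(y))$, of length at most
$e^{2\eps}\ell+4\eps$.

Lift this curve to $\HH^3$ and apply the nearest point projection onto the
preimage of $\C(h,u)$. This set is closed and convex, so the projection is
$1$-Lipschitz \cite[II.2.4]{BH}. The projected curve lies on the boundary, has
the same endpoints, and is no longer.
\end{proof}

\subsection{Elliptic equations}

We use three standard facts. Fix $\alpha\in(0,1)$.

\begin{itemize}
\item[(E1)] A linear second order elliptic operator on $T$ with smooth
coefficients is Fredholm of index $0$ from $C^{2,\alpha}(T)$ to
$C^{0,\alpha}(T)$. If it has no term of order zero, its kernel consists of the
constants. (Schauder theory and the strong maximum principle,
\cite[Chapter~6 and Theorem~3.5]{GT}.)

\item[(E2)] Let $f$ be a $C^2$ solution of $F(x,f,\partial f,\partial^2f)=0$,
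where $F$ is smooth and elliptic at $f$. Then $f$ is smooth
\cite[Lemma~17.16]{GT}.

\item[(E3)] Let $w$ be a $C^2$ solution of $a^{ij}\partial_i\partial_jw=\varphi$
on a disc in $\R^2$. Assume that $|w|,|\varphi|\leq\Lambda$ and that the
eigenvalues of the symmetric matrix $(a^{ij})$ lie in $[\Lambda^{-1},\Lambda]$.
Then $w$ is bounded in $C^{1,\beta}$ on any smaller concentric disc. The
exponent $\beta>0$ and the bound depend only on $\Lambda$ and the two discs
\cite[Theorem~12.4]{GT}.
\end{itemize}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

Fix a smooth metric $g$ on $T$ with $K>-1$ and diameter at most $D$. With the
notation \eqref{eq:BW}, call $f\in C^2(T)$ \emph{admissible} if $f>0$ and $B$
is positive definite. For $s\in[0,1]$ consider the equation
\begin{equation}\label{eq:MA}
\det B=\lambda\,(1+K)^s\,W .
\end{equation}
A \emph{solution} is a pair formed by a smooth admissible function $f$ and a
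constant $\lambda>0$. Both sides are homogeneous of degree $2$ in $f$, so we
can always rescale to $\min f=1$.

\subsection{Uniform bounds}

The first bound does not use the equation.

\begin{lem}\label{lem:C1}
If $f$ is admissible and $\min f=1$, then $W\geq1$ and $|\nabla f|<f\leq e^D$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:dW}
dW=2B(\nabla f,\cdot).
\end{equation}
As $B$ is definite, $\nabla f$ vanishes at a minimum point of $W$, and there
$W=f^2\geq1$. Hence $|\nabla\log f|<1$ everywhere, and $\log f\leq D$.
\end{proof}

\begin{lem}\label{lem:C2}
There is a constant $c$, depending only on $g$, such that for all $s\in[0,1]$
every solution of \eqref{eq:MA} with $\min f=1$ satisfies
\[
c^{-1}\leq\lambda\leq c,\qquad c^{-1}g\leq B\leq c\,g .
\]
\end{lem}

\begin{proof}
All constants below, including those in $O(\cdot)$, depend only on $g$.

At a maximum point of $f$ we have $W=f^2$ and $B\geq fg$, so
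$\lambda(1+K)^s\geq1$ there. At a minimum point we have $W=f^2$ and
$0<B\leq fg$, so $\lambda(1+K)^s\leq1$ there. This bounds $\lambda$. By
Lemma~\ref{lem:C1}, $\det B$ then lies between two positive constants. It
remains to bound from above
\[
H=\tr B=2f-\Delta f .
\]

Since $H\geq2\sqrt{\det B}$, we have $1=O(H)$ and $\nabla^2f=fg-B=O(H)$.
Commuting covariant derivatives gives
\begin{equation}\label{eq:comm}
\dv B=dH-(1+K)\,df,\qquad \Delta B=\nabla^2H+O(H).
\end{equation}
Indeed $\dv\nabla^2f=d\Delta f+K\,df$, and $\Delta\nabla^2f-\nabla^2\Delta f$
is linear in $\nabla f$ and $\nabla^2f$, with coefficients given by $K$ and
$\nabla K$.

At a given point choose an orthonormal frame in which $B$ is diagonal, with
eigenvalues $b_1,b_2$. Write $B_{ijk}=(\nabla_kB)_{ij}$ and $H_i=\nabla_iH$,
and put
\[
Lv=\tr(B^{-1}\nabla^2v)=\sum_i\frac{(\nabla^2v)_{ii}}{b_i},\qquad
Q=\sum_{i,j,k}\frac{B_{ijk}^2}{b_ib_j}.
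\]
Note that $\sum_i1/b_i=H/\det B$ is comparable to $H$. Differentiating
$\log\det B$ twice and using \eqref{eq:comm}, we get
\[
\Delta\log\det B=\sum_i\frac{(\Delta B)_{ii}}{b_i}-Q=LH-Q+O(H^2).
\]
By \eqref{eq:MA}, the left side equals $s\Delta\log(1+K)+\Delta\log W$. By
\eqref{eq:dW} and \eqref{eq:comm},
\[
\nabla W=O(H),\qquad
\Delta W=2\langle\dv B,df\rangle+2\langle B,\nabla^2f\rangle
=O\big(H^2+|\nabla H|\big).
\]
Since $W\geq1$, we conclude that
\begin{equation}\label{eq:LH}
LH=Q+O\big(H^2+|\nabla H|\big).
\end{equation}

Next, keep in $Q$ only the terms with $k=j$. The Cauchy--Schwarz inequality
$(\sum_jB_{ijj})^2\leq H\sum_jB_{ijj}^2/b_j$ and \eqref{eq:comm} give
\begin{equation}\label{eq:Q}
HQ\geq\sum_i\frac{(\dv B)_i^2}{b_i}
\geq\sum_i\frac{H_i^2}{b_i}-O\big(H|\nabla H|\big).
\end{equation}
By \eqref{eq:LH} and \eqref{eq:Q}, for a large enough constant $c_0$,
\[
L\log H=\frac{LH}{H}-\frac1{H^2}\sum_i\frac{H_i^2}{b_i}
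\geq-c_0\big(H+|\nabla\log H|\big),
\]
and also
\[
Lf=\sum_i\frac{f-b_i}{b_i}=\frac{fH}{\det B}-2\geq\frac H{c_0}-2 .
\]

Let $A=c_0(c_0+1)$. At a maximum point of $\log H+Af$ we have
$\nabla\log H=-A\nabla f$, and therefore
\[
0\geq L(\log H+Af)\geq H-A\big(c_0|\nabla f|+2\big).
\]
By Lemma~\ref{lem:C1}, $H$ is bounded at this point. Since $1\leq f\leq e^D$,
it is bounded everywhere.
\end{proof}

\subsection{Solving the equation}

\begin{prp}\label{prp:solve}
Equation \eqref{eq:MA} has a solution for every $s\in[0,1]$.
\end{prp}

\begin{proof}
For $s=0$ take $f=1$ and $\lambda=1$. We show that the set of $s$ for which a
solution exists is open and closed in $[0,1]$. Write the equation as
\begin{equation}\label{eq:log}
\Phi(f)-\log\lambda=s\log(1+K),\qquad \Phi(f)=\log\det B-\log W .
\end{equation}

\emph{Openness.} Let $(f,\lambda)$ be a solution, and let $P$ be the derivative
of $v\mapsto\Phi(fe^v)$ at $v=0$. It is an elliptic operator with principal
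part $-f\tr(B^{-1}\nabla^2v)$. It has no term of order zero, because $\Phi$ is
invariant under scaling. So $Pv\geq0$ at a maximum of $v$ and $Pv\leq0$ at a
minimum, and no non-zero constant lies in the image of $P$. By (E1), the kernel
of $P$ consists of the constants and its image has codimension one. Thus
$(v,\mu)\mapsto Pv-\mu$ is an isomorphism
\[
\Big\{v\in C^{2,\alpha}(T):\int_Tv=0\Big\}\times\R\longrightarrow C^{0,\alpha}(T).
\]
The inverse function theorem now solves \eqref{eq:log} for all nearby $s$. The
new functions are $C^2$-close to $f$, hence admissible, and they are smooth by
(E2).

\emph{Closedness.} Take solutions $(f_n,\lambda_n)$ for parameters $s_n\to s$,
with $\min f_n=1$. By Lemmas~\ref{lem:C1} and~\ref{lem:C2}, the $f_n$ are
bounded in $C^2$. Differentiate \eqref{eq:log} once in a chart. For
$w=\partial_kf_n$ this gives
\[
(B^{-1})^{ij}\partial_i\partial_jw=\varphi ,
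\]
where $\varphi$ involves only $s_n$, the metric $g$, $B^{-1}$, $W^{-1}$ and
derivatives of $f_n$ of order at most two. By the same lemmas, (E3) applies
with $\Lambda$ independent of $n$. So the $f_n$ are bounded in
$C^{2,\beta}(T)$, and a subsequence of $(f_n,\lambda_n)$ converges in
$C^2(T)\times\R$. The limit satisfies \eqref{eq:MA} and the bounds of both
lemmas. Hence it is admissible, and it is smooth by (E2).
\end{proof}

\subsection{Construction of the smooth cusp}\label{sub:cusp}

Let $(f,\lambda)$ be a solution for $s=1$ with $\min f=1$. Since $W\geq1$, we
can define $u$ and $h$ as in Lemma~\ref{lem:gauss}. Then \eqref{eq:gauss} reads
\[
\frac W{f^4}\,K_h=(1-\lambda)(1+K).
\]
So $K_h$ has the sign of $1-\lambda$ at every point. By the Gauss--Bonnet
formula $\int_TK_h\,dA_h=0$. Therefore $\lambda=1$ and $h$ is flat.

The boundary of $\C(h,u)$ is smooth, has induced metric $g$, and has positive
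definite second fundamental form $B/\sqrt W$. The preimage of $\C(h,u)$ in
$\HH^3$ is thus closed, connected and locally convex. It is then convex, since
a shortest path within it is locally a geodesic of $\HH^3$. So $(h,u)$ is
horoconvex, and Theorem~\ref{thm:smooth} is proved. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $m$ be a CBB($-1$) metric on $T$. Theorem~\ref{thm:approx} provides smooth
metrics $g_n$ converging to $m$ in the Gromov--Hausdorff sense, with curvature
$>-1$, diameter at most $D$ and area at least $a>0$. Let $(h_n,u_n)$ be the
horoconvex pair constructed from $g_n$ in Section~\ref{sub:cusp}.

\subsection{Convergence of flat metrics and graphs}

Lemma~\ref{lem:C1} and the identity $1-|du|^2=W/f^2$ give $0\leq u_n\leq D$ and
$1-|du_n|_{g_n}^2\geq e^{-2D}$. Since $h_n=e^{-2u_n}(g_n-du_n^2)$, it follows
that
\[
e^{-4D}g_n\leq h_n\leq g_n .
\]
So the flat torus $(T,h_n)$ has diameter at most $D$ and area at least
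$e^{-4D}a$, and $u_n$ is $e^{2D}$-Lipschitz on it.

The lattice of this torus has a basis of vectors of length at most $3D$.
Indeed, a shortest non-zero lattice vector has length at most $2D$, and
consecutive lattice lines parallel to it are at most $2D$ apart. Use such a
basis to identify $T$ with $\R^2/\Z^2$. This pulls back $g_n$, $h_n$ and $u_n$
by a diffeomorphism, which does not affect Gromov--Hausdorff convergence.

Now $h_n$ is a constant matrix, with entries bounded by $9D^2$ and determinant
at least $e^{-8D}a^2$. Along a subsequence, $h_n$ converges to a positive
definite matrix $h$. By the Arzel\`a--Ascoli theorem, we may also assume that
$u_n$ converges uniformly to a Lipschitz function $u$.

\subsection{Construction of the solution}

We check that $(h,u)$ is horoconvex. In the upper half-space, the preimage of
$\C(h_n,u_n)$ is the epigraph of the function
$y\mapsto\exp\big(-u_n(h_n^{-1/2}y)\big)$ on $\R^2$. These functions converge
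pointwise to the corresponding function for $(h,u)$, whose epigraph we call
$E$.

Two interior points of $E$ belong to the $n$-th epigraph for all large $n$. By
convexity, so does the hyperbolic segment between them, which therefore lies in
$E$. As $E$ is the closure of its interior, it is convex. Hence $\C(h,u)$ is a
hyperbolic cusp with convex boundary.

\subsection{Convergence of metrics}

Put $d=d_{h,u}$ and $d_n=d_{h_n,u_n}$, so that $d_n$ is the distance of $g_n$.
Applying Lemma~\ref{lem:dist} in both directions, we find $\eps_n\to0$ such
that
\[
d\leq e^{2\eps_n}d_n+4\eps_n,\qquad d_n\leq e^{2\eps_n}d+4\eps_n .
\]
Since $d_n\leq D$, the metrics $d_n$ converge to $d$ uniformly, and hence in
the Gromov--Hausdorff sense. They also converge to $m$. A compact
Gromov--Hausdorff limit is unique up to isometry \cite[7.3.30]{BBI}, so the
boundary of $\C(h,u)$ is isometric to $(T,m)$. \qed

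\end{document}
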